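\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\snorm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\title{On the lower envelope of Littlewood polynomials on $[-1,1]$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_n(x)=\sum_{k=0}^n\varepsilon_kx^k$, where the $\varepsilon_k$ are independent uniform signs. Letwin and Sawhney expressed the almost sure lower envelope of $\max_{x\in[-1,1]}|f_n(x)|$ through a Gaussian small-ball probability $F(\delta)$, and found the leading term of $\log F(\delta)$. We give a short, elementary proof of both results, based on comparing $F$ at two neighboring radii. The proof also yields a smaller error term:
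\[
\log F(\delta)=-\frac{2}{3\pi^2}\log^3(1/\delta)+O\big(\log^2(1/\delta)\log\log(1/\delta)\big).
\]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random Littlewood polynomials}
Let $\varepsilon_0,\varepsilon_1,\ldots$ be independent and uniform on $\{-1,1\}$, and put
\[
f_n(x)=\sum_{k=0}^n\varepsilon_kx^k,\qquad \snorm{f_n}_\infty=\max_{x\in[-1,1]}|f_n(x)|.
\]
The almost sure upper envelope of $\snorm{f_n}_\infty$ is $\sqrt{2n\log\log n}$, by a theorem of Salem and Zygmund \cite{SZ54}. They asked about the lower envelope, as did Erd\H{o}s \cite{Erd61}. Letwin and Sawhney \cite[Theorem~1.1]{LS26} gave the following answer.

\begin{theorem}\label{thm:main}
With $B$ a standard Brownian motion, the function
\[
F(\delta)=\PP\bigg(\sup_{t\ge0}\bigg|\int_0^1e^{-st}\,dB_s\bigg|\le\delta\bigg)
\]
is a continuous, strictly increasing bijection from $(0,\infty)$ to $(0,1)$, and with probability one
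\[
\liminf_{n\to\infty}\frac{\snorm{f_n}_\infty}{\sqrt n\,F^{-1}(\log^{-1/2}n)}=1.
\]
\end{theorem}

The order of magnitude $\log F(\delta)\asymp-\log^3(1/\delta)$ is due to Gao, Li, and Wellner \cite{GLW10}. Aurzada, Gao, K\"uhn, Li, and Shao \cite{AGKLS13} extended this to a family of related processes, and the constant $2/(3\pi^2)$ already occurs in one of their one-sided bounds. The next theorem was proved in \cite[Theorems~1.2 and~2.7]{LS26} with the larger error term $O(\log^{5/2}(1/\delta)\sqrt{\log\log(1/\delta)})$.

\begin{theorem}\label{thm:ball}
Uniformly for $0<\delta<1/4$,
\[
\log F(\delta)=-\frac{2}{3\pi^2}\log^3(1/\delta)+O\big(\log^2(1/\delta)\log\log(1/\delta)\big).
\]
\end{theorem}

Together the two theorems show (see \eqref{eq:b}) that, almost surely,
\[
\liminf_{n\to\infty}\frac{\log(\snorm{f_n}_\infty/\sqrt n)}{(\log\log n)^{1/3}}=-\Big(\frac{3\pi^2}{4}\Big)^{1/3}.
\]

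The argument in \cite{LS26} passes from the supremum to an $L^2$ norm by means of the Gaussian correlation inequality and a Fourier cutoff. It then counts the eigenvalues of a covariance operator, using estimates for the sine kernel. To reach Theorem~\ref{thm:main} it also invokes the Gaussian $B$-inequality and the Koml\'os--Major--Tusn\'ady coupling. The proof given here needs none of these. Besides textbook probability, it uses only the two classical facts stated in the next subsection.

\subsection{Notation and conventions}
Both $f=O(g)$ and $f\ll g$ mean that $|f|\le Cg$, with $C$ absolute unless we say otherwise, and $f\asymp g$ means that $f/g$ lies between two positive constants. Symmetric matrices and covariance kernels are compared in the positive semidefinite order. For a function $Z$ on a given interval, $\snorm Z$ is the supremum of $|Z|$ there.

Let $Z$ and $\widetilde Z$ be continuous centered Gaussian processes on an interval.
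\begin{itemize}
\item \emph{Anderson's inequality} \cite{And55}: if $\Cov Z\le\Cov\widetilde Z$, then $\PP(\snorm{\widetilde Z}\le\delta)\le\PP(\snorm Z\le\delta)$ for all $\delta>0$.
\item \emph{Log-concavity} \cite{Pre71}: the function $\delta\mapsto\PP(\snorm Z\le\delta)$ is log-concave on $(0,\infty)$.
\end{itemize}
Both follow from their finite-dimensional versions by exhausting a countable dense set of times.

Wiener integrals of exponentials are understood pathwise, through the formula
\begin{equation}\label{eq:parts}
\int_0^Te^{-st}\,dB_s=e^{-Tt}B_T+\int_0^Tte^{-st}B_s\,ds.
\end{equation}
For every $t\ge0$, the right side is the average of $B$ against a probability measure on $[0,T]$.

\subsection{Overview of the proof}
For a Gaussian vector in $\R^m$, shrinking a very small ball by a factor $\lambda$ multiplies its probability by about $\lambda^m$. We show that at radius $e^{-L}$ our problem behaves in the same way, with
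\[
m=\frac{2}{\pi^2}L^2+O(L\log L).
\]
Taking $\lambda=1/e$ and summing over $L$ gives Theorem~\ref{thm:ball}. Taking $\lambda$ close to $1$ gives the rapid variation of $F$ on which Theorem~\ref{thm:main} depends. Thus one estimate replaces both the spectral computation and the $B$-inequality.

To find $m$, we sample the process with covariance $1/(s+t)$ at $m$ points. Conditioning on the samples multiplies this process by a Blaschke product. For points proportional to $e^{-\pi\sqrt{2k}}$, that product is estimated by comparing one sum with an integral.

Several ingredients come from earlier work. Sampling the process and viewing its covariance as a perturbed Cauchy matrix is the approach to the upper bound in \cite{GLW10}. A comparison with the kernel $1/(s+t)$ through Anderson's inequality appears in \cite{AGKLS13,LS26}, and finite-rank approximation is a standard route to small-ball lower bounds \cite{LL99}. The conditioning identity is the half-plane form of a known property of Gaussian power series \cite{PV05,MS13}. The sampling points, and upper bounds like the one in Lemma~\ref{lem:nodes}, go back to work of Ganelius on rational approximation \cite{Gan76}; see also \cite{TOS16}. We prove everything that we use from these sources.

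The deduction of Theorem~\ref{thm:main} keeps the plan of \cite{LS26}: separate the even and odd coefficients, use a mesh for the lower bound, and use independent blocks for the upper bound. It is shorter because we pass to Brownian motion once, for all $n$ simultaneously, and because monotonicity of $F^{-1}$ takes the place of quantitative continuity estimates.

\section{Small-ball probabilities for the Gaussian process}\label{sec:ball}

\subsection{Preparatory steps}
The first lemma compares small-ball probabilities at two radii. Part (a) applies when $m$ samples fluctuate on a scale larger than $\delta$ in every direction. Part (b) applies when $m$ variables determine the process up to an error smaller than $\delta$.

\begin{lemma}\label{lem:dim}
Let $Z$ be a continuous centered Gaussian process with bounded variance on an interval $I$, and put $\Phi(\delta)=\PP(\snorm Z\le\delta)$. Let $V$ be a centered vector in $\R^m$, $m\ge2$, jointly Gaussian with $Z$ and with invertible covariance $\Sigma$. Put $R=Z-\E[Z\mid V]$, and let $\delta>0$.
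\begin{enumerate}
\item[(a)] If $V=(Z_{s_1},\ldots,Z_{s_m})$ with $s_i\in I$, and $\Sigma\ge m\delta^2\Id$, then $\Phi(\lambda\delta)\le2\lambda^m\Phi(\delta)$ for $0<\lambda\le1$.
\item[(b)] If $\E\snorm R\le\delta/(6m)$, then $\Phi(\delta/e)>0$ and $\Phi(\delta/e)\ge e^{-m}\Phi(\delta)/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z=AV+R$, where $R$ is independent of $V$ and $A$ is a linear map from $\R^m$ to the bounded continuous functions on $I$. Let $p(x)=p(0)\exp(-\langle x,\Sigma^{-1}x\rangle/2)$ be the density of $V$.

(a) Put $q(x)=\PP(\snorm{Ax+R}\le\delta)$, so that $\Phi(\delta)=\int pq$. Anderson's inequality and the substitution $V=\lambda x$ give
\[
\Phi(\lambda\delta)\le\PP(\snorm{AV+\lambda R}\le\lambda\delta)=\lambda^m\int_{\R^m}p(\lambda x)q(x)\,dx.
\]
The function $Ax+R$ takes the value $x_i$ at $s_i$, so $q$ vanishes outside $[-\delta,\delta]^m$. On this cube $\langle x,\Sigma^{-1}x\rangle\le1$, and hence $p(\lambda x)\le p(0)\le2p(x)$.

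(b) Put $\lambda=(1-1/m)/e$, so that $\lambda^m\ge e^{-m}/4$. By Markov's inequality, $\snorm R\le\delta/(em)$ with probability at least $1/2$. Using independence and then $p(\lambda x)\ge p(x)$, we get
\[
\Phi(\delta/e)\ge\frac12\PP(\snorm{AV}\le\lambda\delta)=\frac{\lambda^m}{2}\int_{\snorm{Ax}\le\delta}p(\lambda x)\,dx\ge\frac{e^{-m}}{8}\PP(\snorm{AV}\le\delta).
\]
The last probability is positive, and it is at least $\Phi(\delta)$ by Anderson's inequality.
\end{proof}

We will apply part (a) to $Y$ and part (b) to $X$, where
\[
Y_t=\int_0^1e^{-ut}\,dB_u\quad(t\ge0),\qquad X_t=\int_0^\infty e^{-ut}\,dB_u\quad(t>0).
\]
Here $\E[X_sX_t]=1/(s+t)$. By \eqref{eq:parts}, the paths of $Y$ are bounded and continuous, while those of $X_t=\int_0^\infty te^{-ut}B_u\,du$ are smooth and tend to $0$ as $t\to\infty$. Put
\[
G(\delta)=\PP\Big(\sup_{t\ge1}|X_t|\le\delta\Big).
\]
The process $(eX_{t+1})_{t\ge0}$ has covariance $\int_0^\infty e^{2-2u}e^{-us}e^{-ut}\,du$. This dominates the covariance of $Y$, because $e^{2-2u}\ge1$ on $[0,1]$. Anderson's inequality therefore gives
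\begin{equation}\label{eq:FG}
F(\delta)\ge G(\delta/e).
\end{equation}

\begin{lemma}\label{lem:cond}
For distinct $s_1,\ldots,s_m>0$, the vector $V=(X_{s_1},\ldots,X_{s_m})$ has invertible covariance, and the process $X_t-\E[X_t\mid V]$ has the same law as the process
\[
X_t\prod_{k=1}^m\frac{t-s_k}{t+s_k}.
\]
\end{lemma}

\begin{proof}
The covariance is invertible because the functions $u\mapsto e^{-us_k}$ are linearly independent. For $a>0$, the covariance of $X-\E[X\mid X_a]$ is
\[
\frac1{s+t}-\frac{2a}{(s+a)(t+a)}=\frac{s-a}{s+a}\cdot\frac{t-a}{t+a}\cdot\frac1{s+t}.
\]
This is the case $m=1$. In general, condition on one point at a time. The factors already produced are deterministic and do not vanish at the next point, so the same identity applies at each step.
\end{proof}

\subsection{Choosing the sampling points}
For $k\ge1$, put
\[
v_k=\pi\sqrt{2k},\qquad t_k=e^{-v_k}.
\]
These points are chosen so that the Blaschke product is roughly $\sqrt t$, which offsets the standard deviation $(2t)^{-1/2}$ of $X_t$.

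\begin{lemma}\label{lem:nodes}
There is an absolute constant $C>0$ such that, for every $m\ge2$,
\begin{align}
\prod_{k\le m}\Big|\frac{t-t_k}{t+t_k}\Big|&\le m^{C}\sqrt t&&(t\ge mt_m),\label{eq:up}\\
\prod_{k\le m,\ k\ne i}\Big|\frac{t_i-t_k}{t_i+t_k}\Big|&\ge m^{-C}\sqrt{t_i}&&(1\le i\le m).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
As \eqref{eq:up} is trivial for $t\ge1$, we only consider $t=e^{-v}$ with $0\le v\le v_m$. The $k$th factor is then $e^{-\kappa(v-v_k)}$, where
\[
\kappa(u)=\log\frac{1+e^{-|u|}}{1-e^{-|u|}}=2\sum_{j\ge1\text{ odd}}\frac{e^{-j|u|}}j,
\qquad
\int_\R\kappa=4\sum_{j\ge1\text{ odd}}\frac1{j^2}=\frac{\pi^2}2.
\]
The function $\kappa$ is even and decreases with $|u|$. Truncate it by setting $\kappa_*=\min(\kappa,\kappa(1/m))$, and note that $\kappa(1/m)\ll\log m$ and $\int_\R(\kappa-\kappa_*)\ll(\log m)/m$.

The function $x\mapsto\kappa_*(v-\pi\sqrt{2x})$ is unimodal, so its total variation is $O(\log m)$. Its sum over $x=1,\ldots,m$ therefore differs from its integral over $[0,m]$ by $O(\log m)$. Substituting $w=\pi\sqrt{2x}$ and removing the truncation from the integral, at a cost of $O(v_m(\log m)/m)$, we obtain
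\[
U(v):=\sum_{k=1}^m\kappa_*(v-v_k)=\frac1{\pi^2}\int_0^{v_m}\kappa(v-w)\,w\,dw+O(\log m).
\]
Since $\kappa$ is even, $\pi^{-2}\int_\R\kappa(v-w)w\,dw=v/2$. The range $w<0$ contributes $O(1)$ to this integral, because $v\ge0$. The range $w>v_m$ contributes a nonnegative amount, which for $v\le v_m-\log m$ is
\[
\ll\int_{v_m}^\infty e^{v-w}w\,dw\le\frac{v_m+1}m\ll1.
\]
Consequently
\[
U(v)=\frac v2+O(\log m)\quad(0\le v\le v_m-\log m),\qquad U(v)\le\frac v2+O(\log m)\quad(0\le v\le v_m).
\]
The first estimate gives \eqref{eq:up}, since $\kappa\ge\kappa_*$. For distinct $i,k\le m$ we have $|v_i-v_k|\ge\pi^2/v_m\ge1/m$, so $\sum_{k\ne i}\kappa(v_i-v_k)\le U(v_i)$. The second estimate now gives \eqref{eq:low}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:ball}}
The three lemmas combine to give our main estimate.

\begin{proposition}\label{prop:step}
There is an integer $L_0\ge2$ with the following property. If $\delta=e^{-L}$ with $L\ge L_0$, then there are integers $m_\pm=2L^2/\pi^2+O(L\log L)$ such that
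\begin{align}
F(\lambda\delta)&\le2\lambda^{m_-}F(\delta)\qquad(0<\lambda\le1),\label{eq:Fstep}\\
G(\delta/e)&\ge e^{-m_+}G(\delta)/8>0.\label{eq:Gstep}
\end{align}
\end{proposition}

\begin{proof}
With $C$ as in Lemma~\ref{lem:nodes}, put $D=2C+5$ and
\[
m_-=\Big\lfloor\frac2{\pi^2}(L-D\log L)^2\Big\rfloor,\qquad m_+=\Big\lceil\frac2{\pi^2}(L+D\log L)^2\Big\rceil.
\]
For large $L$ we have $L\le m_\pm\le L^2$, $t_{m_-}\ge L^{2D}\delta^2$, and $t_{m_+}\le L^{-2D}\delta^2$.

For \eqref{eq:Fstep}, take $m=m_-$ and $s_k=mt_k/t_m\ge m$ for $k\le m$. Let $\Sigma_X$ and $\Sigma_Y$ be the covariance matrices of $X$ and $Y$ at these points. The entry $(\Sigma_X^{-1})_{ii}$ is the reciprocal of the conditional variance of $X_{s_i}$ given the other $m-1$ samples. By Lemma~\ref{lem:cond} and \eqref{eq:low},
\[
\Tr\Sigma_X^{-1}=\sum_{i=1}^m2s_i\prod_{k\ne i}\Big(\frac{t_i+t_k}{t_i-t_k}\Big)^2\le\frac{2m^{2C+2}}{t_m}\le\frac2{L^6\delta^2}.
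\]
Thus $\Sigma_X\ge\frac12L^6\delta^2\Id$. The matrix $\Sigma_X-\Sigma_Y$ is the covariance of the variables $\int_1^\infty e^{-us_k}\,dB_u$, and its trace is $\sum_ke^{-2s_k}/(2s_k)\le e^{-2m}\le\delta^2$. Hence
\[
\Sigma_Y\ge(L^6/2-1)\delta^2\Id\ge m\delta^2\Id,
\]
and Lemma~\ref{lem:dim}(a), applied to $Y$ on $[0,\infty)$, gives \eqref{eq:Fstep}.

For \eqref{eq:Gstep}, take $m=m_+$ and $s_k=t_k/(mt_m)$, and let $R=X-\E[X\mid X_{s_1},\ldots,X_{s_m}]$. For $s\ge1$, the bound \eqref{eq:up} with $t=mt_ms$ shows that
\[
\prod_{k=1}^m\Big|\frac{s-s_k}{s+s_k}\Big|\le h(s):=\min(1,\theta\sqrt s),\qquad\text{where }\theta=L^{-4}\delta\ge m^{C}\sqrt{mt_m}.
\]
Since $h$ is nondecreasing and $X$ vanishes at infinity, we have $h(s)|X_s|\le\int_1^\infty h(t)|X'_t|\,dt$ for all $s\ge1$. The derivative $X'_t$ has variance $\int_0^\infty u^2e^{-2ut}\,du=1/(4t^3)$. By Lemma~\ref{lem:cond}, for large $L$,
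\[
\E\sup_{s\ge1}|R_s|\le\int_1^\infty\frac{h(t)}{2t^{3/2}}\,dt=\theta\big(1+\log(1/\theta)\big)\le\frac\delta{6m}.
\]
Now Lemma~\ref{lem:dim}(b), applied to $X$ on $[1,\infty)$, gives \eqref{eq:Gstep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $L>L_0$ be an integer. Apply \eqref{eq:Fstep} with $\lambda=1/e$, and \eqref{eq:Gstep}, at each radius $e^{-\ell}$ with $L_0\le\ell<L$. Since
\[
\sum_{\ell=L_0}^{L-1}\Big(\frac{2\ell^2}{\pi^2}+O(\ell\log\ell)\Big)=\frac{2L^3}{3\pi^2}+O(L^2\log L),
\]
we find that
\[
\log F(e^{-L})\le-\frac{2L^3}{3\pi^2}+O(L^2\log L),\qquad\log G(e^{-L})\ge-\frac{2L^3}{3\pi^2}-O(L^2\log L).
\]
Changing $L$ by $O(1)$ changes $L^3$ by $O(L^2)$, so the theorem follows from \eqref{eq:FG} and the monotonicity of $F$.
\end{proof}

\begin{corollary}\label{cor:inverse}
The function $F$ is a continuous, strictly increasing bijection from $(0,\infty)$ to $(0,1)$. The function $b(T)=F^{-1}(\log^{-1/2}T)$ is decreasing on $(e,\infty)$, and as $T\to\infty$,
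\begin{equation}\label{eq:b}
\log\frac1{b(T)}=\Big(\frac{3\pi^2}4\log\log T\Big)^{1/3}+O(\log\log\log T).
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ball}, $F$ is positive and $F(0+)=0$. So $\log F$ is finite and concave, hence continuous. It is negative because $Y_0=B_1$ is an unbounded random variable, and it tends to $0$ at infinity because the paths of $Y$ are bounded. A nondecreasing concave function that never attains its supremum is strictly increasing. Finally, for $L=\log(1/b(T))$, Theorem~\ref{thm:ball} reads
\[
\frac12\log\log T=\frac{2L^3}{3\pi^2}\Big(1+O\Big(\frac{\log L}L\Big)\Big),
\]
which gives \eqref{eq:b}.
\end{proof}

\section{A reduction of Theorem~\ref{thm:main} to Brownian motion}
Let $B^+$ and $B^-$ be independent standard Brownian motions. For $0\le a<T$, define
\[
M(a,T)=\max_\pm\sup_{t\ge0}\Big|\int_a^Te^{-(s-a)t}\,dB^\pm_s\Big|,\qquad\omega(a,T)=\max_\pm\max_{a\le s\le T}|B^\pm_s-B^\pm_a|,
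\]
and write $M(T)=M(0,T)$. For $a>0$, splitting the integral at $a$ and using \eqref{eq:parts} gives
\begin{equation}\label{eq:tri}
|M(T)-M(a)|\le M(a,T)\le\omega(a,T),\qquad M(a)\le\omega(0,a).
\end{equation}
Brownian scaling and the reflection principle give, for $\delta,x>0$,
\begin{equation}\label{eq:law}
\PP\big(M(a,T)\le\delta\sqrt{T-a}\big)=F(\delta)^2,\qquad\PP\big(\omega(a,T)>x\sqrt{T-a}\big)\le4e^{-x^2/2}.
\end{equation}

Since $b(n)=n^{-o(1)}$, any coupling that saves a power of $n$ is accurate enough. We use Skorokhod's embedding, in the manner of Strassen \cite{Str67}.

\begin{lemma}\label{lem:couple}
The sequence $(\varepsilon_k)_{k\ge0}$ can be coupled with $(B^+,B^-)$ so that, almost surely,
\[
\snorm{f_n}_\infty=M(n)+O(n^{1/3}).
\]
Here and in the proof, the implied constants may be random.
\end{lemma}

\begin{proof}
Let $W$ be a standard Brownian motion. Put $\tau_0=0$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|W-W_{\tau_k}|=1$. The increments $W_{\tau_{k+1}}-W_{\tau_k}$ are independent uniform signs. The times $\tau_{k+1}-\tau_k$ are i.i.d.\ with mean $1$ and finite variance, so $\tau_k=k+o(k^{3/5})$ almost surely. Moreover, the probabilities
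\[
\PP\Big(\max_{|u-k|\le k^{3/5}}|W_u-W_k|>k^{1/3}\Big)\le4\exp(-k^{1/15}/2)
\]
are summable. By Borel--Cantelli, almost surely $W_{\tau_k}=W_u+O(1+k^{1/3})$ for all $k,u\ge0$ with $|u-k|\le1$.

Generate $\varepsilon_0,\varepsilon_2,\ldots$ from $W$ in this way, and generate $\varepsilon_1,\varepsilon_3,\ldots$ from an independent copy $\widetilde W$. The processes $B^\pm_s=W_{s/2}\pm\widetilde W_{s/2}$ are independent standard Brownian motions. The number of integers of each parity in $[0,s]$ is within $1$ of $s/2$, so
\[
S^\pm_s:=\sum_{0\le k\le s}(\pm1)^k\varepsilon_k=B^\pm_s+O(1+s^{1/3}).
\]
By partial summation,
\[
f_n(\pm e^{-t})=e^{-nt}S^\pm_n+\int_0^nte^{-st}S^\pm_s\,ds.
\]
This is the same average as in \eqref{eq:parts}, so $f_n(\pm e^{-t})=\int_0^ne^{-st}\,dB^\pm_s+O(n^{1/3})$ uniformly in $t\ge0$. The points $\pm e^{-t}$ are dense in $[-1,1]$, and the lemma follows.
\end{proof}

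\section{Proving Theorem~\ref{thm:main}}
It remains to find the lower envelope of $M$. Recall that $F(b(T))^2=1/\log T$.

\subsection{The lower bound}
By \eqref{eq:Fstep}, shrinking the radius by a fixed factor reduces $F(\delta)$ by more than any power of $\delta$. This pays for a union bound over a fine mesh.

\begin{proposition}\label{prop:lower}
Almost surely, $\displaystyle\liminf_{n\to\infty}\frac{M(n)}{\sqrt n\,b(n)}\ge1$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1/3)$. Let $E_k$ be the event that $M(n)\le(1-3\eta)\sqrt n\,b(n)$ for some integer $n\in[e^k,e^{k+1}]$. Take $k$ large in terms of $\eta$, and put $\delta=b(e^k)$. Then $F(\delta)^2=1/k$, and $b\le\delta$ on $[e^k,e^{k+1}]$.

Divide $[e^k,e^{k+1}]$ into $\lceil2\delta^{-3}\rceil$ equal intervals $[a,a']$, each of which satisfies $a'-a\le\delta^3a$. On $E_k$, one of them contains an $n$ with $M(n)\le(1-2\eta)\delta\sqrt a$. For that interval, \eqref{eq:tri} shows that
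\[
M(a)\le(1-\eta)\delta\sqrt a\qquad\text{or}\qquad\omega(a,a')>\eta\delta\sqrt a.
\]
By \eqref{eq:law},
\[
\PP(E_k)\ll\delta^{-3}\Big(F\big((1-\eta)\delta\big)^2+e^{-\eta^2/(2\delta)}\Big).
\]
For small $\delta$, both terms in the parentheses are at most $\delta^4F(\delta)^2$: the first by \eqref{eq:Fstep}, and the second by Theorem~\ref{thm:ball}. Thus $\PP(E_k)\ll b(e^k)/k$, which is $O(1/(k\log^2k))$ by \eqref{eq:b}. By Borel--Cantelli, almost surely only finitely many $E_k$ occur. Now let $\eta\to0$ along a sequence.
\end{proof}

\subsection{The upper bound}
Here it is enough to look along the factorials.

\begin{proposition}\label{prop:upper}
Almost surely, $\displaystyle\liminf_{n\to\infty}\frac{M(n)}{\sqrt n\,b(n)}\le1$.
\end{proposition}

\begin{proof}
Let $N_j=j!$. For $j\ge3$, the events
\[
\big\{M(N_{j-1},N_j)\le\sqrt{N_j}\,b(N_j)\big\}
\]
are independent. By \eqref{eq:law}, the $j$th has probability at least $F(b(N_j))^2=1/\log N_j\ge1/(j\log j)$. These probabilities have infinite sum, so almost surely infinitely many of the events occur.

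On the other hand, \eqref{eq:tri}, \eqref{eq:law}, and Borel--Cantelli show that, almost surely, for all large $j$,
\[
M(N_{j-1})\le j^{1/4}\sqrt{N_{j-1}}=j^{-1/4}\sqrt{N_j}.
\]
This is $o(\sqrt{N_j}\,b(N_j))$, because $b(N_j)=j^{-o(1)}$ by \eqref{eq:b}. The inequality $M(N_j)\le M(N_{j-1})+M(N_{j-1},N_j)$ from \eqref{eq:tri} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $F$ are in Corollary~\ref{cor:inverse}. The almost sure statement depends only on the law of $(\varepsilon_k)$, so we may work with the coupling of Lemma~\ref{lem:couple}. By \eqref{eq:b} we have $n^{1/3}=o(\sqrt n\,b(n))$. Propositions~\ref{prop:lower} and~\ref{prop:upper} then give, almost surely,
\[
\liminf_{n\to\infty}\frac{\snorm{f_n}_\infty}{\sqrt n\,b(n)}=\liminf_{n\to\infty}\frac{M(n)}{\sqrt n\,b(n)}=1.\qedhere
\]
\end{proof}

\end{document}
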